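\documentclass[a4paper,USenglish]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Ot}{\tilde O}
\newcommand{\cnt}{\mathit{cnt}}
\newcommand{\code}{\mathit{code}}
\newcommand{\Select}{\mathit{select}}

\title{On-Line Lempel-Ziv Factorization in Sublinear Time and Entropy-Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic on-line algorithm for the Lempel-Ziv factorization of a string of length $N$ over an alphabet of size $\sigma\le N$. Its entire memory, including what it retains of the string, is $NH_k+o(N\log\sigma)$ bits, where $H_k$ is the $k$th order empirical entropy. Its running time is the smaller of $N\log\sigma/\log^{1/2-o(1)}N$ and $N(\log\log N)^{O(1)}$, which is sublinear for small alphabets. Earlier on-line algorithms take $O(N\log N)$ time with $O(N\log\sigma)$ bits (Yamamoto et al.\ 2014) or with zero-order compressed space (Policriti \& Prezza 2015). The main ingredient is an index for prefix queries that is asymptotically smaller than the array it indexes and is built in sublinear time. We also show that the worst-case space bound is optimal, including its leading constant.
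\end{abstract}

\section{Introduction}

The Lempel-Ziv (LZ) factorization~\cite{LZ77} parses a string greedily into substrings that have occurred before. It is a basic tool in compression, indexing and the detection of repetitions. In the \emph{off-line} setting, Kempa and Kociumaka~\cite{KK24} compute it in $O(N\log\sigma/\sqrt{\log N})$ time and $O(N\log\sigma)$ bits, where $N$ is the length of the packed string and $\sigma$ is the alphabet size. They also relate improvements of this bound to faster dictionary matching~\cite{KK25}. With only $\epsilon N$ bits besides the text, Kosolobov~\cite{Kos15} needs $O(N(\log\sigma+\log\log N))$ time.

In the \emph{on-line} setting, the factorization has to be kept up to date while the string arrives. Within $O(N\log\sigma)$ bits, the time was reduced from $O(N\log^3N)$ by Okanohara and Sadakane~\cite{OS08} to $O(N\log^2N)$ by Starikovskaya~\cite{Sta12}, and then to $O(N\log N)$ by Yamamoto et al.~\cite{Yam14}. Policriti and Prezza~\cite{PP15} kept the last time bound and reduced the space to $NH_0+o(N\log\sigma)+O(\sigma\log N)$ bits with a dynamic FM-index. Even optimal dynamic sequences~\cite{NN14} cost $\Theta(\log N/\log\log N)$ time per operation in such an index. Recently, K\"oppl and Kucherov~\cite{KoKu26} obtained $(\log\log N)^{O(1)}$ worst-case time per character, using $O(N\log N)$ bits.

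In this paper, we improve both the time and the space of the compact on-line algorithms, for every $\sigma\le N$. Our algorithm is deterministic, uses $NH_k+o(N\log\sigma)$ bits simultaneously for all $k\le\frac13\log_\sigma N$, and runs in time
\[
N\cdot\min\Bigl\{\frac{\Gamma\log\sigma}{\sqrt{\log N}},\ (\log\log N)^{O(1)}\Bigr\},
\qquad \Gamma=2^{O((\log\log\log N)^2)}=\log^{o(1)}N
\]
(Theorems~\ref{thm:main} and~\ref{thm:large}). For constant alphabets this is faster than~\cite{Yam14,PP15} by a factor of $\log^{3/2-o(1)}N$, and it is within a factor of $\Gamma$ of the off-line bound of~\cite{KK24}. We know of no earlier algorithm, even off-line, that combines $o(N)$ time with $(1+o(1))N\log\sigma$ bits. No deterministic on-line algorithm can have a smaller leading term in its worst-case space (Theorem~\ref{thm:lower}). Our time bounds are amortized, and we leave open whether the factors $\Gamma$ and $(\log\log N)^{O(1)}$ can be removed.

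\section{Preliminaries}

Let $S=S[1..N]$ be a string over $\Sigma=\{1,\ldots,\sigma\}$, where $2\le\sigma\le N$ and $N$ is sufficiently large. Logarithms are binary, and $[\phi]$ is $1$ if $\phi$ holds and $0$ otherwise. We use the word RAM with words of $\Theta(\log N)$ bits. Put $r=\lceil\log_\sigma N\rceil$ and $\lambda=\lceil\log\log N\rceil$. The notation $\Ot$ hides a factor of $\lambda^{O(1)}$, and $\Gamma$ stands for any quantity bounded by $\lambda^{O(\log\lambda)}$.

An \emph{order-$k$ model} $\mu$ assigns to every $W\in\Sigma^k$ nonnegative numbers $\mu(c\mid W)$, $c\in\Sigma$, of sum at most $1$. The \emph{cost} of a position $i>k$ is $-\log\mu(S[i]\mid S[i-k..i-1])$, and the first $k$ positions cost nothing. By definition, $NH_k$ is the total cost when $\mu$ consists of the empirical frequencies of $S$. Throughout, $0\le k\le\frac13\log_\sigma N$. The algorithm does not depend on $k$.

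\subsection{LZ Factorization}

Call $S[l+1..e]$ \emph{old} if it also starts at some position at most $l$; overlaps are allowed. In the \emph{s-factorization} $S=f_1\cdots f_z$, each $f_i$ is the longest nonempty old substring starting after $f_1\cdots f_{i-1}$, or a single character if there is none. An old factor is represented by its length and a previous occurrence. It is known that $z=O(N/r)$~\cite{LZ76}.

As in~\cite{Yam14}, the input arrives in packed \emph{blocks} of $r$ characters. After each block, all factors of the current prefix except the last must have been output, and the last must be reported provisionally. Neither past input nor past output can be read again. We assume that $N$ is known (see Remark~\ref{rem:unknown}).

\subsection{Tools}

We use the following known results.
\begin{itemize}
\item \emph{Search trees.} A set of $O(\log N)$-bit keys can be maintained deterministically in linear space, with $O(\lambda^2)$ time per update or predecessor query~\cite{AT07}. All our dictionaries are of this kind.
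\item \emph{Labels.} The elements of a growing list can be given increasing $O(\log N)$-bit labels, with $O(\log N)$ amortized time and label changes per insertion~\cite{Ben02}.
\item \emph{DAWGs.} A state of the directed acyclic word graph of a string $U$ is a class of substrings with the same end positions. The DAWG and its suffix links can be built on-line with $O(|U|)$ dictionary operations, and each new character splits at most one state~\cite{Blu85}. Each state can store the length of its longest member and its first end position.
\item \emph{Packed arrays.} Consider $M$ records of $d=O(\log^{2/3}N)$ bits each. With tables built in $N^{1-\Omega(1)}$ time, a scan that keeps $O(d)$ bits of state and writes $O(d)$ bits per record takes $O(1+Md/\log N)$ time. Mergesort takes $O(\log M)$ times as long (see~\cite{CP10}).
\end{itemize}

\begin{lemma}\label{lem:sample}
A sorted sequence of $M$ keys of $O(\log N)$ bits has an index of $O(1+M/\log^3N)$ words, built with as many accesses and dictionary operations, that finds the rank of any key with $O(\lambda)$ accesses and $\Ot(1)$ further time.
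\end{lemma}
\begin{proof}
Put every $\lceil\log^3N\rceil$th key in a search tree, and finish by binary search. \qed
\end{proof}

The next lemma is the method of Hellman~\cite{Hel80} and Munro et al.~\cite{MRRR12}, with a packed construction.

\begin{lemma}\label{lem:invert}
Let $\pi$ be a packed permutation of $M$ elements, $\log M=O(\log^{2/3}N)$, and let $\tau\ge1$ be an integer. In $\Ot(M\log^2M/\log N)+\log^{O(1)}N$ time we can build an index of $O(M\log M/\tau+\log N)$ bits that computes $\pi^{-1}(x)$ with $O(\tau)$ evaluations of $\pi$ and $\Ot(\tau)$ further time.
\end{lemma}
\begin{proof}
On each cycle longer than $\tau$, select every $\tau$th element and let it point to the preceding selected element. Store these elements in sorted order and apply Lemma~\ref{lem:sample}. To invert, walk forward from $x$, follow the first pointer met, and continue until $x$ recurs.

For the construction, list ranking gives each element a representative of its cycle and the distance from it. This is done by repeatedly contracting an independent set, found by deterministic coin tossing~\cite{CV86,Chi95}. Each contraction takes $O(\log^*N)$ scans and sorts, and removes a constant fraction of the elements on nontrivial cycles. A constant number of further sorts and scans yield the pointers. \qed
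\end{proof}

\section{On-line LZ Factorization for Small Alphabets}\label{sec:small}

This section proves our main result.

\begin{theorem}\label{thm:main}
If $\log\sigma\le\sqrt{\log N}$, the s-factorization of $S$ can be computed on-line and deterministically in $\Gamma N\log\sigma/\sqrt{\log N}$ time, using a total of $NH_k+O(N\log\sigma/\log\log\log N)$ bits.
\end{theorem}

We cut $S$ into segments of $O(\sqrt{\log N})$ bits and view it as a meta-string. We show how to (1) keep this meta-string in a compressed index that extends a match by a whole segment in $\Ot(1)$ time (Lemma~\ref{lem:index}), (2) extend a match by part of a segment in $\Gamma\sqrt{\log N}$ amortized time (Lemmas~\ref{lem:frozen}, \ref{lem:short} and~\ref{lem:long}), and (3) handle strings that are too short or too periodic to be aligned with the segments (Lemma~\ref{lem:headless}). Operation (2) is needed only $\Ot(N/r)$ times.

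Yamamoto et al.~\cite{Yam14} cut at multiples of $r$ and try all $r$ alignments. We cut according to content, in the spirit of synchronizing sets~\cite{KK19} and prefix-free parsing~\cite{Bou19}, so that one alignment suffices. For (2), they attach point sets to the states of a DAWG. We keep that idea, but only for the most recent part of the text. For the rest, the difficulty is to support (2) without storing the text a second time. This is a prefix select problem in the sense of~\cite{KK23}. The structures of~\cite{KK23,KK26} for it occupy at least as many bits as their input, whereas ours adds only a lower-order term.

\subsection{Choosing the Meta-Characters}

Let $s$ be the least power of two with $s\log\sigma\ge2\sqrt{\log N}$, and let $b$ be the least power of two with $b\ge s(1+\lceil\log\sigma\rceil)$. Thus $b=\Theta(s\log\sigma)=\Theta(\sqrt{\log N})$. Call a string \emph{periodic} if it has a period at most $s$. By the theorem of Fine and Wilf, two periodic substrings that overlap in at least $2s-1$ characters have a periodic union. The following lemma is proved in Appendix~A.

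\begin{lemma}\label{lem:markers}
For some $\rho$ with $8s\le\rho=O(s\log^*N)$, we can compute in $N^{o(1)}$ time a set of strings of length $\rho$, called \emph{markers}, with these properties.
\begin{enumerate}
\item[(i)] No marker is periodic. A nonperiodic string of length $\rho$ is a marker if deleting its first or its last character makes it periodic.
\item[(ii)] Every string of length at least $3\rho$ that contains no marker is periodic.
\item[(iii)] Markers occur $O(N/s)$ times in $S$.
\end{enumerate}
\end{lemma}

Put $K=\sigma^{14\rho}$ and $\Lambda=K^3$. These are $N^{o(1)}$, while $\sigma^\rho$ exceeds every fixed power of $\log N$.

A \emph{mark} is the last position of an occurrence of a marker. Define \emph{cuts} by $c_0=0$ and by letting $c_q$ be the smaller of $c_{q-1}+s$ and the first mark after $c_{q-1}$. There are $O(N/s)$ cuts. The $q$th \emph{segment} is $X_q=S[c_{q-1}+1..c_q]$. If $c_q$ is a mark, let $F_q$ be the longest suffix of $S[1..c_q]$ with only one occurrence of a marker. Otherwise let $F_q=X_q$. Let $G_q$ be the reverse of the last $\min\{|F_q|,3\rho\}$ characters of $F_q$, padded with zeros to length $3\rho$. The $q$th \emph{meta-character} is
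\[
T[q]=\bigl([c_q\text{ is a mark}],\ G_q,\ |F_q|,\ |X_q|\bigr),
\]
read as an integer of $O(\log N)$ bits with the leftmost field most significant. By table lookup, it is computed in $O(1)$ time as soon as $S[c_q]$ is read.

If $|F_q|>3\rho$, then $F_q$ without its last character is periodic by (ii). Hence $T[q]$ determines $F_q$ and $X_q$. For a mark $c_q$, the number $|F_q|-\rho+1$ is at most the distance to the preceding mark, or to position $0$. These numbers sum to at most $N$, so they take $O(\sqrt N)$ distinct values. Thus there are $N^{1/2+o(1)}$ distinct meta-characters.

The \emph{head} of a string $P$ is its shortest prefix $\alpha$ that ends with a marker, if there is one. It ends at a position of $S$ iff that position is a mark $c_q$ and $\alpha$ is a suffix of $F_q$. If $|\alpha|\le3\rho$, the suffix condition prescribes a prefix of $G_q$. Otherwise it prescribes $G_q$ and requires $|F_q|\ge|\alpha|$. In both cases the whole condition has the form $y_1\le T[q]<y_2$, where $y_1$ and $y_2$ are computable in $O(1)$ time.

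Write $T_q=T[1..q]$. We compare meta-strings \emph{colexicographically}, that is, by the lexicographic order of their reverses.

\begin{lemma}\label{lem:align}
Let $c_n\le e<c_{n+1}$, and suppose that $P=S[l+1..e]$ has a head, ending at $c_{n-t}$, with interval $[y_1,y_2)$. Put $C=T[n-t+1..n]$ and $\beta=S[c_n+1..e]$. The previous occurrences of $P$ are exactly the positions $l+1-(c_n-c_q)$, where $q<n$ satisfies
\begin{equation}\label{eq:probe}
y_1C\le T_q<y_2C\quad\text{and}\quad\beta\text{ is a prefix of }X_{q+1}.
\end{equation}
\end{lemma}
\begin{proof}
The inequalities say that $T_q$ ends with $yC$ for some $y\in[y_1,y_2)$. Since meta-characters determine their segments, \eqref{eq:probe} gives an occurrence. Conversely, in every occurrence of $P$ the head ends at a mark. The later marks, cuts and meta-characters inside the occurrence depend only on the text from the start of that marker onwards, and hence only on $P$. So the head is followed by $C$, and then by $\beta$, which contains no cut. \qed
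\end{proof}

For nonempty $\beta$, the search for a solution of \eqref{eq:probe} is called a \emph{probe} for $P$.

\subsection{Indexing the Meta-String}

Let $n$ denote the current length of $T$, and let $\Delta=\lceil N/\log^3N\rceil$. We divide $[0,n]$ into \emph{pieces}, following the logarithmic method~\cite{BS80}. A piece $[a,a']$ has length $a'-a$ and holds $T_a,\ldots,T_{a'}$, so adjacent pieces share one prefix. The last piece is \emph{active}. When its length reaches $\Delta$, it is \emph{frozen} and $[n,n]$ becomes active. We then merge the last two frozen pieces as long as they have equal lengths of sum at most $N/(s\lambda)$. There are always $O(\lambda)$ pieces, and each meta-character takes part in $O(\lambda)$ merges.

In a frozen piece $I$, let $\cnt_I(Z)$ be the number of its prefixes smaller than a meta-string $Z$, and let $R(q)=\cnt_I(T_q)$ be the \emph{rank} of $T_q$. The active piece is a sorted list that starts with a dummy element. The \emph{cursor} of $Z$ consists of all values $\cnt_I(Z)$ and a pointer to the last list element smaller than $Z$. A \emph{step} turns the cursor of $Z$ into that of $ZY$, for any given $O(\log N)$-bit integer $Y$. This is backward search~\cite{FM05}, carried across pieces.

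We maintain the cursor of $T_n$ and at most two others. When $T$ grows, we will know how the new prefix compares with their strings.

\begin{lemma}\label{lem:index}
The pieces and cursors can be maintained in $\Ot(N/s)$ total time and $NH_k+O(N\log\sigma/\lambda)$ bits. A step takes $\Ot(1)$ time. Given the rank or list element of $T_q$, we can find $c_q$ in $\Ot(\log N/b)$ time.
\end{lemma}
\begin{proof}
For $q\ge1$,
\begin{equation}\label{eq:step}
T_q<ZY\iff T[q]<Y\ \text{ or }\ (T[q]=Y\text{ and }T_{q-1}<Z).
\end{equation}
A step visits the pieces from left to right. On entering $[a,a']$ it knows the bit $[T_a<ZY]$, which is $1$ for $a=0$.

\emph{Frozen pieces.} Let $I=[a,a']$ have length $m$. As in compressed suffix arrays~\cite{GV05}, we store the sorted sequence of the \emph{keys} $(T[q],R(q-1))$ for $a<q\le a'$. We also store $R(a)$ and $R(a')$. By \eqref{eq:step}, $\cnt_I(ZY)$ is $[T_a<ZY]$ plus the number of keys smaller than $(Y,\cnt_I(Z))$, which Lemma~\ref{lem:sample} provides. The bit for the next piece is $[R(a')<\cnt_I(ZY)]$.

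Number the distinct meta-characters of $I$ in increasing order by $\nu$, using a table, and map a key $(Y,x)$ to the integer $(m+1)\nu(Y)+x$. We store the differences of consecutive integers, called \emph{gaps}, in Elias $\delta$-code. A gap $g$ takes $\log g+O(\lambda)$ bits. Appendix~B shows that, for every order-$k$ model,
\begin{equation}\label{eq:gaps}
\sum\log g\le E+O(m\lambda),
\end{equation}
where $E$ is the total cost of the positions $c_a+1,\ldots,c_{a'}$. The uniform model shows in particular that the code has $O(mb)$ bits. Every $\lambda\log N$ bits we store a key explicitly, with its index, in a search tree. Any key is then decoded in $\Ot(1)$ time by table lookups.

The key of $q$ has $R(q)-[R(a)<R(q)]$ predecessors. So from $R(q)$ we obtain $T[q]$ and $R(q-1)$ in $\Ot(1)$ time. Let $h=\lceil\lambda\log N/b\rceil$. We sample $(q,R(q),c_q)$ for $q\in\{a,a'\}$ and for all multiples $q$ of $h$, searchable by $q$ and by rank. Walking back to a sample and adding up segment lengths gives any $c_q$ in $\Ot(h)$ time. Decoding between consecutive samples lets us read the piece from left to right in $\Ot(m)$ time. Since $b\ge\lambda^2$, the piece occupies $E+O(mb/\lambda)$ bits.

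\emph{The active piece.} Here $T[q]$ and $c_q$ are explicit, and a step is a colored predecessor query (cf.~\cite{Mor06}). Divide the list into buckets, each a balanced tree, and halve a bucket when it reaches $2\lceil\log^2N\rceil$ elements. The first element $T_q$ of every bucket but the first is a \emph{separator}; we shift a split by one if necessary so that $q\neq a$. Maintain labels on the sublist consisting of the dummy and of $T_q$ and $T_{q-1}$ for all separators $T_q$. The bucket trees let us compare two elements, or find the nearest labeled element at or before a given one, in $O(\lambda)$ time.

A search tree stores the pair $(T[q],\text{label of }T_{q-1})$ for each separator. By \eqref{eq:step}, one search finds the last separator smaller than $ZY$, and binary search in a bucket finishes the step. A split changes $O(\log N)$ labels, amortized, and splits occur once per $\Omega(\log^2N)$ insertions. To append $Y$, we make a step from the cursor of $T_n$ and insert the new prefix behind the resulting pointer. All this takes $\Ot(1)$ amortized time and $O(\Delta)$ words.

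\emph{Freezing and merging.} One traversal of the list gives the ranks and keys of a new frozen piece. Consider merging $I=[a,a']$ and $J=[a',a'']$. In the union, the count of $Z$ is $\cnt_I(Z)+\cnt_J(Z)-[T_{a'}<Z]$, which updates the cursors.

As in~\cite{HSS09}, we find the interleaving of $I$ and $J$ by backward search. With $J$ we have saved the cursor of $T_{a'}$ from the moment when $J$ was begun. The pieces to the left of $J$ have not changed since then. Starting from this cursor, we step through $T[a'+1..a'']$ in the frozen pieces and mark the new ranks of $T_{a'+1},\ldots,T_{a''}$ in a bit array. Select queries on this array translate old ranks into new ones, and the two key sequences are merged in one pass. For total length $m\le N/(s\lambda)$, this takes $\Ot(m)$ time and $O(mb)=O(N\log\sigma/\lambda)$ temporary bits.

The frozen pieces form a stack, so they can be stored contiguously. Summing their sizes under the empirical model gives the space bound. \qed
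\end{proof}

\subsection{Algorithm for Frozen Pieces}

In a frozen piece, a probe asks for a segment with a given prefix in a range of ranks. The next lemma solves this problem with little extra space. It inverts local sorting permutations, an idea used for select queries in~\cite{GMR06}. Building one inverse for every prefix length directly would be too slow, so we refine the prefix lengths recursively.

\begin{lemma}\label{lem:prefix}
Let $L$ be an array of $m$ strings of $b$ bits, where $\Delta\le m\le N+1$. In $\Ot(m)$ time and $O(mb)$ bits we can build an index of $O(mb/\log\lambda)$ bits with the following property. Given a nonempty bit string $\gamma$ and a range of positions, it finds an entry with prefix $\gamma$ in that range, if there is one, using $b\Gamma$ time and accesses to $L$.
\end{lemma}
\begin{proof}
It suffices to support $\Select(L,\gamma,t)$, the position of the $t$th entry with prefix $\gamma$. Indeed, we can then apply Lemma~\ref{lem:sample} to the sequence of answers for each $\gamma$. These sequences have total length at most $bm$, so the extra space and construction time are negligible.

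\emph{Levels.} Let $u$ be the least power of two with $u\ge\lambda^2$. Put $d_j=\max\{2b/2^{2^j},u\}$ for $j=0,\ldots,\ell-1$, where $\ell-1$ is the first index at which this equals $u$. Let $d_\ell$ be the least power of two that is at least $\log^2\lambda$. Then $b=d_0>d_1>\cdots>d_\ell$, and
\begin{equation}\label{eq:widths}
\ell=O(\log\lambda),\qquad \frac{d_j^2}{d_{j+1}}\le2b,\qquad \sum_{j<\ell}\frac{\log d_j}{d_{j+1}}=O\Bigl(\frac1{\log\lambda}\Bigr).
\end{equation}
In the sum, the last term is $O(1/\log\lambda)$ and every other term is $O(1/\lambda)$.

An array of level $j$ has entries of $d_j$ bits and is divided into \emph{chunks} of $2^{3d_j}$ entries. The only array of level $0$ is $L$, padded to whole chunks. Let $A$ be a chunk of level $j<\ell$, and let $i<d_j$ be a nonnegative multiple of $d_{j+1}$. Let $\pi_i(x)$ be the position of $A[x]$ after $A$ is stably sorted by the first $i$ bits. Define an array $A_i$ of level $j+1$ by
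\[
A_i[\pi_i(x)]=A[x][i+1..i+d_{j+1}].
\]
The arrays of each level contain $O(mb)$ bits in total. They are not stored. Instead, we store the following.
\begin{enumerate}
\item[(a)] For every array of level $j$ and every $\gamma$ of at most $d_j$ bits, the number of entries with prefix $\gamma$ up to the end of each chunk. These counts are indexed by Lemma~\ref{lem:sample}.
\item[(b)] For every $A$ and $i$ as above, and all $\gamma'$ and $\gamma''$ with $|\gamma'|=i$ and $1\le|\gamma''|\le d_{j+1}$, the number $w(\gamma',\gamma'')$ of entries of $A$ whose first $i$ bits are smaller than $\gamma'$ and are followed by $\gamma''$.
\item[(c)] For every $A$ and $i$, every $d_j$th of the pairs $(A[x][1..i],x)$ in sorted order, indexed by Lemma~\ref{lem:sample}, and all residues $\pi_i(x)\bmod d_j$.
\item[(d)] For every $A$ and $i$, the index of Lemma~\ref{lem:invert} for $\pi_i$, with $\tau=\lambda d_j/d_{j+1}$.
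\end{enumerate}

\emph{Queries.} Item (c) is a monotone hash function~\cite{BBPV09}. Given $A[x]$, a search among the sampled pairs confines $\pi_i(x)$ to $d_j$ consecutive values, and the residue determines it. So $\pi_i$ is evaluated with one access to $A$ and $\Ot(1)$ time. By (d), an evaluation of $\pi_i^{-1}$, and hence an access to $A_i$, takes $O(\lambda d_j/d_{j+1})$ such evaluations. At any level, the number of accesses to $L$ is therefore at most
\[
\prod_{j<\ell}O(\lambda d_j/d_{j+1})\le b\cdot O(\lambda)^\ell=b\Gamma,
\]
and the remaining time obeys the same bound.

For a select query at level $j$, item (a) identifies the chunk $A$ that holds the answer and makes $t$ relative to it. If $j=\ell$, we scan its $2^{3d_\ell}=\Gamma$ entries. Otherwise write $\gamma=\gamma'\gamma''$, where $i=|\gamma'|$ is a multiple of $d_{j+1}$ and $1\le|\gamma''|\le d_{j+1}$. The entries with prefix $\gamma'$ are sent by $\pi_i$, in order, to consecutive positions. So the answer within $A$ is
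\[
\pi_i^{-1}\bigl(\Select(A_i,\gamma'',t+w(\gamma',\gamma''))\bigr).
\]
There is one recursive call per level, and the total cost is $b\Gamma$.

\emph{Space.} Items (a) and (b) hold $O(2^{d_j})$ numbers per chunk. A number has $O(\log N)$ bits if $j<\ell$, and $O(u)$ bits if $j=\ell$. Both are $O(2^{d_j})$, so these items take $O(2^{-d_j})$ bits per entry, which is negligible. Items (c) and (d) take $O(\log d_j+d_{j+1}/\lambda)$ bits per entry of $A_i$. By \eqref{eq:widths}, the total is $O(mb/\log\lambda)$. Pointers to these structures are negligible, because every chunk of level $j<\ell$ has at least $2^{3\lambda^2}$ entries.

\emph{Construction.} We proceed depth first, one chunk at a time, in $2^{O(b)}$ temporary bits. The array $A_i$ and items (c) and (d) are obtained by packed sorting and Lemma~\ref{lem:invert}, in $\Ot(d_j^2/\log N)$ time per entry. By \eqref{eq:widths}, this is $\Ot(b/\log N)=\Ot(1/b)$ time per bit of $A_i$, and hence $\Ot(m)$ time per level. For $j<\ell$, items (a) and (b) follow from the sorted chunk by $O(2^{2d_j})$ binary searches, which is cheaper than sorting it. For $j=\ell$, we make one packed scan for each $\gamma$, at a total cost of $O(2^{d_\ell}/\log N)=O(1/b)$ per bit. \qed
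\end{proof}

For a string $X$ of length at most $s$, let $\code(X)$ consist of the binary representations of its characters, each preceded by a $1$-bit. When the code of a segment is padded with zeros to $b$ bits, $\beta$ is a prefix of the segment iff $\code(\beta)$ is a prefix of the padded code.

\begin{lemma}\label{lem:frozen}
With $\Ot(N/s)$ additional total time and $O(N\log\sigma/\log\lambda)$ additional bits, a probe restricted to $a\le q<a'$ for a frozen piece $[a,a']$ takes $b\Gamma$ time, given the cursors of $y_1C$ and $y_2C$.
\end{lemma}
\begin{proof}
Let $L[R(q)]$ be the padded code of $X_{q+1}$ for $a\le q<a'$, and let $L[R(a')]=0^b$. Whenever a frozen piece is created, we write down $L$, apply Lemma~\ref{lem:prefix}, and discard $L$. It remains to recover an entry of $L$ from the keys in $\Ot(1)$ time.

Divide the ranks into intervals of length $K$. The keys $(Y,x)$ with a fixed $Y$ and with $x$ in a fixed interval are consecutive in the key sequence. For each interval, store the starts and cumulative lengths of these stretches in a search tree. The $i$th smallest key of the interval is then available in $\Ot(1)$ time. Mapping $i$ to the rank in that key gives a permutation of the interval, if we put $R(a')$ last in its own interval. Lemma~\ref{lem:invert} with $\tau=\lambda^2$ inverts this permutation using $O(\log K/\lambda^2)=O(b/\lambda)$ bits per rank. The inverse leads from $R(q)$ to the key $(T[q+1],R(q))$, and thus to $L[R(q)]$.

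There are at most $\sqrt K$ distinct meta-characters with $|F_q|\le\log^3N$. All other meta-characters together occur $O(N/\log^3N)$ times. So the stretches occupy $O(N/\log^3N)$ words over all pieces. One pass over the keys finds $L$ and the stretches, and the permutations are then processed one at a time. \qed
\end{proof}

\subsection{Algorithm for the Active Piece}

The active piece is short, so we can afford $\Ot(1)$ words per meta-character. We first give a replacement for the range reporting structure used in~\cite{Yam14}. It relies on buffers~\cite{Arg03} that are packed into words, as in~\cite{Wil14}.

\begin{lemma}\label{lem:points}
Let $d=\Ot(\sqrt{\log N})$ be a power of two. A set of pairs $(x,y)$ of $d$-bit strings can be maintained with $\Ot(1)$ amortized time and words per insertion, so that a pair with a given prefix of $x$ and with $y$ in a given interval is found, if there is one, in $\Ot(d)$ time.
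\end{lemma}
\begin{proof}
We define a structure $D_e$ for $e$-bit coordinates. The structure $D_1$ is a table of four bits. For $e>1$, split $x=x_0x_1$ and $y=y_0y_1$ into halves. For each $(i,j)\in\{0,1\}^2$, the structure has two binary tries. The first is keyed by $(x_0\cdots x_{i-1},\,y_0\cdots y_{j-1})$, and each of its leaves passes the pairs $(x_i,y_j)$ to its own copy of $D_{e/2}$. The second is keyed by $(x_0\cdots x_i,\,y_0\cdots y_j)$, and each of its leaves retains one complete pair.

The entrance of $D_e$ and every trie node have a buffer. Let $B_e=\lfloor\log N/(20e)\rfloor$. When a buffer holds at least $B_e$ pairs, we move $B_e$ of them onward in $O(1)$ time by table lookups. They go from the entrance to all eight roots, from an inner node to its children, and from a leaf to its content. Overflows are handled depth first, and nodes are created when first needed. A pair takes part in $O(e)$ moves within $D_e$, at an amortized cost of $O(e^2/\log N)$. An inserted pair gives rise to at most $(d/e)^2$ pairs in structures $D_e$. So an insertion costs $O(1+d^2\log d/\log N)=\Ot(1)$, and the space is bounded by the time.

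For a query, take $i=0$ if the prefix has at most $e/2$ bits, and $i=1$ otherwise. The interval splits into at most three parts: a range of complete values of $y_0$ ($j=0$), and up to two ranges of $y_1$ with $y_0$ fixed ($j=1$). For each part, we follow its key in the first trie and query the $D_{e/2}$ at the leaf. Every buffer on the way, including the entrance, is checked by one table lookup. An answer from $D_{e/2}$ determines a key of the second trie. A complete pair with this key lies on the path to its leaf, and any such pair answers the query.

Call an interval one-sided if it contains the smallest or the largest value. A one-sided interval has at most two parts, both one-sided. Any other interval has at most one part that is not one-sided. Hence there are $O(d/e)$ calls to structures $D_e$, each costing $O(e)$, for a total of $O(d\log d)$. \qed
\end{proof}

\begin{lemma}\label{lem:short}
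With $\Ot(N/s)$ additional total time and $\Ot(\Delta)$ additional words, a probe for $P$ with $|P|\le\Lambda$ that has no solution in a frozen piece takes $\Ot(b)$ time.
\end{lemma}
\begin{proof}
Let $[a,n]$ be the active piece. We maintain the DAWG of $U=T[\max\{1,a-\Lambda+1\}..n]$, and start afresh whenever $a$ changes. Since $|C|<\Lambda$, for every solution $q\ge a$ the string $T[q-|C|..q+1]$ lies in $U$. We name a substring of $U$ by its length and its first end position, which is stored at its state. The state of $C$ is maintained by following one edge per meta-character, correcting it when it is split.

Let $\hat T[q]$ be $T[q]$ with the field $|F_q|$ replaced by $\min\{|F_q|,\Lambda\}$. It has $\Ot(b)$ bits. As the head has length at most $\Lambda$, the condition $y_1\le T[q]<y_2$ is an interval condition on $\hat T[q]$.

Let $g_q$ be the length of the longest suffix of $T_q$ that lies in $U$ and also occurs earlier in $U$. It is read from the suffix link of the sink. When $T[q+1]$ arrives, we do the following for each $t$ with $\max\{0,g_{q+1}-1\}\le t\le g_q$. We insert the pair $(\code(X_{q+1}),\hat T[q-t])$, suitably padded, into an instance of Lemma~\ref{lem:points} associated with the name of $T[q-t+1..q]$. A dictionary remembers $q$ for this name and pair. The names are found along the suffix links from the former sink, in $O(1)$ moves per value of $t$. The number of insertions is at most $\sum_q(g_q-g_{q+1}+2)=O(|U|)$.

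To answer the probe, we query the instance of $C$, and we also test the first occurrence of $C$ in $U$ directly. Anything found is a solution. Conversely, let $t=|C|$, and let $q$ be the smallest solution with $T[q-t..q+1]$ inside $U$. This string has no earlier occurrence in $U$, so $g_{q+1}\le t+1$. If $t\le g_q$, its pair was inserted. Otherwise the first occurrence of $C$ ends at $q$. \qed
\end{proof}

Longer strings may reach arbitrarily far to the left of the active piece. For them we use the order in which probes are made. For each factor, the algorithm will make successful probes for longer and longer prefixes, followed by $O(\log s)$ further probes.

\begin{lemma}\label{lem:long}
With $\Ot(N/s)$ additional total time and $O(\Delta)$ additional words, a probe for $P$ with $|P|>\Lambda$ that has no solution in a frozen piece takes $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Divide the active list into labeled \emph{sections}, halving a section when it reaches $2K$ elements. A search tree holds $(\beta,\text{label of a section})$, together with one witness $q$, whenever the section contains some $T_q$ such that $\beta$ is a prefix of $X_{q+1}$. A section contributes at most $2\sigma^s\le\sqrt K$ entries. When $X_{q+1}$ becomes known, we add its prefixes, longest first, until one is already present. A split, including its label changes, costs $\Ot(K+\sqrt K\log N)$ amortized time. So maintenance takes $\Ot(1)$ amortized time per meta-character.

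A probe first makes one search for the sections lying strictly between the two cursors. If this fails, it tests the \emph{remembered shift} $\delta$ of the current factor, if there is one, by checking whether $q=n-\delta$ is a solution in the active piece. If this fails too, it scans the two sections containing the cursors in $\Ot(K)$ time. If the scan finds a solution $q$, it remembers $\delta=n-q$.

At the first successful scan for a factor, all solutions lie in two sections. So $P$ has at most $4K$ previous occurrences in the whole text. As $P$ grows, previous occurrences can only disappear, and by Lemma~\ref{lem:align} each surviving one keeps its shift. If the remembered occurrence survives, it is found either in a frozen piece or by the test. Thus each later scan for a longer prefix follows the disappearance of another occurrence. A factor therefore causes $O(K)$ scans. Only $O(N/\Lambda)$ factors are long enough to cause any, so all scans together take $\Ot(NK^2/\Lambda)=\Ot(N/K)$ time. \qed
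\end{proof}

\subsection{Computing $f_i$ and a Previous Occurrence}

Let the current factor start at $l+1$. We maintain a position $j\ge l$ such that $S[l+1..j]$ is empty or old, and $T$ contains exactly the meta-characters with $c_q\le j$. We also keep the last $O(\rho+r)$ characters. One \emph{round} works as follows.
\begin{enumerate}
\item Let $j'$ be the next cut after $j$ or the end of the current block, whichever comes first. If $S[l+1..j']$ is old, set $j=j'$.
\item Otherwise, find by binary search the largest $e\in[j,j')$ such that $S[l+1..e]$ is empty or old. If $e=l$, replace it by $l+1$. Output the factor $S[l+1..e]$ and set $l=j=e$.
\item In either case, if $j$ has reached a new cut, append its meta-character to $T$.
\end{enumerate}
At the end of a block we report $S[l+1..j]$, if it is nonempty. Every round reaches a cut, reaches the end of a block, or outputs a factor. So there are $O(N/s+N/r+z)=O(N/s)$ rounds.

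\begin{lemma}\label{lem:headless}
With $O(N/s+zs)$ total time and $N^{o(1)}$ bits, every test of a string $P$ without a head is answered in $O(1)$ time, together with a previous occurrence if $P$ is old.
\end{lemma}
\begin{proof}
For $|P|\le3\rho$ we use a table of leftmost occurrences. In each round, consider the last $\min\{4\rho,j'\}$ characters up to $j'$. If no earlier round had the same string, we enter those of its substrings that are missing from the table. This happens $N^{o(1)}$ times. It records every first occurrence, because $j'-j\le s$.

If $|P|>3\rho$, then $P$ is periodic; let $p$ be its smallest period. A \emph{run} is a maximal periodic substring of length at least $3\rho$. By Lemma~\ref{lem:markers}, the runs that are followed by a character are exactly the strings $F_q$ with $|F_q|>3\rho$, minus their last characters. As meta-characters are appended, we record for every string of length $\rho$ the longest run ending with it.

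When the first such $P$ is tested for a factor, we compute the longest prefix of the infinite periodic extension of $P$ that has a previous occurrence; only lengths above $3\rho$ matter. If $S[l+1-p..l]=P[1..p]$, every periodic extension of $P$ occurs at $l+1-p$. Otherwise, a previous occurrence lies in an earlier run. That run overlaps the current one in fewer than $2s-1$ characters, so it has already been recorded. It ends with one of the $p$ substrings of length $\rho$ of the extension. For each of these, the best occurrence in the recorded run follows by arithmetic. This takes $O(s)$ time, and each test becomes a comparison of lengths. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Once the current factor has a head, we maintain the cursors of $y_1C$ and $y_2C$. Each is initialized by one step from the empty string and is advanced by one step per cut. While the factor continues, the newly appended prefix lies in $[y_1C,y_2C)$, so its comparisons with these strings are known.

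Consider a test of a string with a head. If it ends at the next cut $c_{n+1}$, we compute the two cursors for that cut before appending, and keep the former ones in case the test fails. By Lemma~\ref{lem:align}, the string is old iff the two new cursors differ. This takes $\Ot(1)$ time. If the string ends between two cuts, we make a probe, first in the frozen pieces and then in the active piece. Probes are made only at ends of blocks and $O(\log s)$ times at the end of each factor. By Lemmas~\ref{lem:frozen}, \ref{lem:short} and~\ref{lem:long}, they take $(N/r+z)\,b\Gamma$ time in total, apart from $\Ot(N/s)$ for maintenance and scans.

To report an old factor with a head, we obtain a solution $q$ of \eqref{eq:probe}. If $\beta$ is nonempty, a probe gives one. If $\beta$ is empty, any prefix other than $T_n$ between the cursors will do. Lemma~\ref{lem:index} then gives $c_q$ in $\Ot(\log N/b)=\Ot(b)$ time, and Lemma~\ref{lem:align} gives a previous occurrence. Strings without a head are covered by Lemma~\ref{lem:headless}.

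Since $z=O(N/r)$, and both $N/s$ and $Nb/r$ are $O(N\log\sigma/\sqrt{\log N})$, the time bound follows. The space is the sum of the bounds in the lemmas and $N^{1-\Omega(1)}$ bits for tables. \qed
\end{proof}

\begin{remark}\label{rem:unknown}
If $N$ is unknown, we can restart whenever the length doubles, as in~\cite{Yam14}. We decode the stored pieces from left to right and feed them to a new instance with its output suppressed. Each piece is discarded, and the memory compacted, once it has been read. Since the cost $E$ in \eqref{eq:gaps} is additive over positions, the two instances together respect the space bound, for $k=o(\log_\sigma N)$.
\end{remark}

\section{On-line LZ Factorization for Large Alphabets}

For large alphabets, single characters can serve as meta-characters, and no probes are needed. Together with Theorem~\ref{thm:main}, the next theorem covers all $\sigma\le N$.

\begin{theorem}\label{thm:large}
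If $\log\sigma\ge\lambda^2$, the s-factorization of $S$ can be computed on-line and deterministically in $N(\log\log N)^{O(1)}$ time, using a total of $NH_k+O(N\log\sigma/\log\log N)$ bits.
\end{theorem}
\begin{proof}
Take $s=1$, $b=\lceil\log\sigma\rceil$, $T=S$ and $c_q=q$. Use $\nu(Y)=Y$, so that no table of meta-characters is stored. Appendix~B proves \eqref{eq:gaps} for this case too. Since $b\ge\lambda^2$, the proof of Lemma~\ref{lem:index} applies unchanged. If the current factor is $yC$, with $y$ its first character, we maintain the cursors of $yC$ and $(y+1)C$. Every position is a cut, so every test compares two cursors. We locate $O(z+N/r)$ previous occurrences, each in $\Ot(r)$ time. \qed
\end{proof}

\section{A Lower Bound on Working Space}

Since $H_k\le\log\sigma$, our algorithm never uses more than $(1+o(1))N\log\sigma$ bits. A counting argument shows that this is optimal.

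\begin{theorem}\label{thm:lower}
Every deterministic on-line algorithm for the s-factorization uses $N\log\sigma-O(\log N)$ bits on some input.
\end{theorem}
\begin{proof}
Let $g=\lceil3\log_\sigma N\rceil$, and let $\mathtt a\ne\mathtt b$ be characters. Consider prefixes $W=U\mathtt b\mathtt a^{3g}$, where $|W|$ is the largest multiple of $r$ below $N-2g$. Require that $U$ avoids $\mathtt a^g$ and has no repeated substring of length $g$. By a union bound, at least half of all strings $U$ qualify.

Continue $W$ with a string $V$ of length $2g$ such that $V[1]\ne\mathtt a$. No factor can contain the first occurrence of $\mathtt a^g$, so some factor starts at one of the positions $2,\ldots,g$ of the final $\mathtt a^{3g}$. It extends to the end of $W$ and no further, because $\mathtt a^gV[1]$ is new. So the next factor starts with $V[1]$. If $V$ is old, the algorithm reports a previous occurrence of it, which necessarily lies inside $W$.

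If $V$ is a substring of $U$, this occurrence is unique, since any other would repeat a substring of $U$ of length $g$ or contain $\mathtt a^g$. Trying all $V$ from the memory state reached after $W$ therefore reveals every character other than $\mathtt a$ in $U[1..|U|-2g]$. Hence there are at least $\sigma^{|U|-2g}/2=\sigma^{N-O(g)}$ distinct states, and $g\log\sigma=O(\log N)$. \qed
\end{proof}

\appendix
\section*{Appendix A: Proof of Lemma~\ref{lem:markers}}

Consider a two-way infinite string. Color each position by the substring of length $2s$ starting there, and let $M_0$ be the set of positions whose color is not periodic. Two positions of $M_0$ at distance at most $s$ have different colors, since otherwise that distance would be a period.

For $t=1,\ldots,\log s$, join two positions of $M_{t-1}$ if their distance is less than $2^t$, and let $M_t$ be a maximal independent set of this graph. By induction, positions of $M_{t-1}$ are at least $2^{t-1}$ apart, so the graph is a union of properly colored paths. Deterministic coin tossing~\cite{CV86} therefore chooses $M_t$ by a fixed rule that inspects $O(\log^*N)$ vertices on either side. In the final set $M$, positions are at least $s$ apart, and every position of $M_0$ is within distance $2s$ of $M$. Membership in $M$ depends only on the characters within distance $O(s\log^*N)$.

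Choose an even $\rho\ge8s$ of this order such that a string of length $\rho$ determines whether its position $\rho/2$ is in $M$. The markers are the strings for which it is, together with the two kinds of strings required by (i). Testing all $\sigma^\rho=N^{o(1)}$ strings finds them. A marker of the first kind contains a nonperiodic color, so (i) holds.

For (ii), let $V$ have length at least $3\rho$ and contain no marker. No position of $[\rho/2,|V|-\rho/2]$ is in $M$, so no position of $[\rho,2\rho]$ is in $M_0$. The colors of these positions are periodic, and consecutive ones overlap in $2s-1$ characters. Hence $V[\rho..2\rho]$ is periodic. If a maximal periodic substring of $V$ containing it were not all of $V$, its boundary would give a marker by (i).

For (iii), occurrences of markers of the first kind are at least $s$ apart. Suppose that two markers that are periodic without their first characters occur at distance at most $s$. Their periodic parts overlap in at least $2s$ characters, so their union is periodic. It contains the second marker, a contradiction. The remaining kind is symmetric. \qed

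\section*{Appendix B: Proof of Inequality~\eqref{eq:gaps}}

Fix a piece of length $m\ge\Delta$ and an order-$k$ model $\mu$. We first treat the setting of Section~\ref{sec:small}. We partition the prefixes $T_q$ into $N^{5/6+o(1)}$ \emph{classes}, each an interval of the colexicographic order. The prefixes with $c_q<k$, and the prefix just before the first mark, form singleton classes. Within every other class we ensure that
\begin{enumerate}
\item[(1)] the $k$ characters ending at $c_q$ are the same, and
\item[(2)] $X_{q+1}$ determines $T[q+1]$.
\end{enumerate}

For (1), consider the shortest suffix of $T_q$ whose segments have total length at least $k$. It is determined by the fewer than $k+s$ characters it covers, together with the position and meta-character of its first mark, if any. So there are at most $\sigma^{k+s}N^{1/2+o(1)}\le N^{5/6+o(1)}$ such suffixes. The prefixes ending with any one of them form an interval.

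For (2), let $c_{q+1}$ be a mark other than the first. The string $F_{q+1}$ consists of the last $\rho-1$ characters of the preceding marker, some segments of length $s$ that do not end at marks, and $X_{q+1}$. Consider the prefixes that end with the meta-character of a mark having those last $\rho-1$ characters, followed by the meta-characters of those segments. They form an interval, which contains $T_q$ and depends only on $T[q+1]$. If any prefix in it is followed by the segment $X_{q+1}$, then its next meta-character is $T[q+1]$. There are $N^{1/2+o(1)}$ such intervals. A meta-character that does not belong to a mark is determined by its segment. So splitting the order at the ends of all these intervals gives the required classes.

A \emph{group} consists of the keys $(T[q+1],R(q))$ of the piece with a common $T[q+1]$ and with $T_q$ in a common class. Its keys are consecutive. By (2) there are $N^{5/6+o(1)}$ groups, so their first gaps contribute $o(m)$ to $\sum\log g$.

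Consider a class with $m'$ prefixes in the piece, and let $W$ be its $k$ characters from (1). For $1\le|X|\le s$ put
\[
p(X)=\frac1s\prod_{i=1}^{|X|}\mu\bigl(X[i]\bigm|(WX)[i..i+k-1]\bigr),
\]
so that $\sum_Xp(X)\le1$. We may assume that $E$ is finite. Every gap $g$ in the group with segment $X$ satisfies
\begin{equation}\label{eq:elem}
\log g\le\log\frac1{p(X)}+p(X)\,g,
\end{equation}
because $\log x\le x$. The first term is $\log s$ plus the cost of the positions of that segment. The gaps of a group, other than its first, sum to less than $m'$. By (2), the second terms therefore sum to at most $m'$ over the class. Summing over all classes gives $\sum\log g\le E+m\log s+O(m)$, as required.

Now let $T=S$, as in Theorem~\ref{thm:large}. If $k\ge1$, then $\sigma\le N^{1/3}$. The classes given by the last $k$ characters yield at most $N^{2/3}+k$ groups, and the same argument applies. If $k=0$, there is one class, but the first gaps of the groups need more care. If the character increases by $v$ at such a gap, the gap is at most $(v+1)(m+1)$. Applying \eqref{eq:elem} to $m+1$ in place of $g$ bounds its logarithm by
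\[
\log\frac1{p(X)}+p(X)(m+1)+\log(v+1).
\]
The middle terms sum to at most $m+1$. The increases $v$ sum to at most $\sigma\le N$. By concavity, the last terms sum to at most $m\log(1+N/m)=O(m\lambda)$. \qed

\end{document}
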